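\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Factorization of tame bi-Lipschitz mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the bi-Lipschitz factorization conjecture for tame mappings, in every dimension. Here tame means piecewise linear, semialgebraic, subanalytic or, more generally, definable in a polynomially bounded o-minimal structure. An orientation preserving definable bi-Lipschitz homeomorphism of $\RR^n$ is in fact a finite composition of mappings of the form identity plus contraction. The number of factors is bounded in definable families with a common bi-Lipschitz constant.
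\end{abstract}

\maketitle

\section{Introduction.}

If $v$ is a contraction of $\RR^n$, then $\id+v$ is a bi-Lipschitz homeomorphism. More generally, by Clarke's theorem \cite{Cl}, a Lipschitz mapping is locally invertible as soon as the closed convex hull of its Jacobi matrices contains no singular matrix. Fukui, Kurdyka and Paunescu \cite{FKP} developed this criterion for tame mappings. They also exhibited a tame bi-Lipschitz homeomorphism to which it does not apply. Their theorem on principal minors handles that example by splitting it into mappings to which the criterion does apply.

We show that such a splitting exists for every tame bi-Lipschitz homeomorphism. This settles the tame case of the following well known problem, see \cite[Conjecture 1.1]{FM} and \cite[p.~184]{AIM}.

\medskip
\noindent{\bf Factorization conjecture.} {\it For every $\varepsilon>0$, each bi-Lipschitz homeomorphism of $S^n$ or $\RR^n$ is a finite composition of $(1+\varepsilon)$-bi-Lipschitz homeomorphisms.}
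\medskip

The case $n=1$ is elementary. For $n\ge2$, spirals were factored by Freedman and He \cite{FH} (see also \cite{GM}), and certain multitwists by Fletcher and Vellis \cite{FV}. Fletcher and Markovic \cite{FM} factored all $C^1$ diffeomorphisms of $S^n$. David, Romney and Schul \cite{DRS} factored an arbitrary bi-Lipschitz mapping outside a set of small measure. For near-identity factorizations of smooth mappings see \cite{BEL}, and for an obstruction to the quasiconformal analogue on closed manifolds see \cite{Mc}. None of these results covers piecewise linear homeomorphisms, let alone semialgebraic ones. We treat all of them, in all dimensions. We do not prove the conjecture for mappings which are not tame.

As in \cite{FKP}, we work with mappings whose Jacobi matrices lie in a convex set of invertible matrices. Convexity lets us interpolate such mappings and cut them off linearly. We use o-minimal monotonicity, in a way which resembles their key lemma, to show that a tame graph is almost radial at all but boundedly many scales. We also use Mostowski's Lipschitz vector fields \cite{Mo}, and the infinite repetition which writes a mapping as a commutator. The latter goes back to Anderson and Mather \cite{Ma}, and is the main device of \cite{FM}. There it needs a continuous derivative. Here we show that a local factorization is enough.

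Section \ref{S:Prel} collects the preliminaries, and Section \ref{S:Res} contains the statements and some examples. The o-minimal lemmas are in Section \ref{S:Key}. In Section \ref{S:Loc} we prove that factorization is a local property. In Section \ref{S:Proof} we prove the main theorems by induction on the dimension. Section \ref{S:Rem} comments on the limits of the method.

\section{Preliminaries}\label{S:Prel}

\subsection{Elementary mappings}
We write $B(x,r)$ for an open ball and $S_r$ for the sphere $|x|=r$. A mapping is {\bf supported} in $U$ if it is the identity outside $U$.

Let $0\le\varepsilon\le1/2$. We call $f:\RR^n\to\RR^n$ {\bf $\varepsilon$-elementary} if $\Lip(f-\id)\le\varepsilon$. Equivalently, $f$ is Lipschitz and the convex hull of its Jacobi matrices lies in the ball of radius $\varepsilon$ about the unit matrix. Such an $f$ is a $(1-\varepsilon)^{-1}$-bi-Lipschitz homeomorphism. {\bf Elementary} means $\frac12$-elementary.

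The {\bf length} $\ell(h,E)$ is the least $N$ such that $h$ coincides on $E$ with a product of $N$ elementary mappings. We put $\ell(h)=\ell(h,\RR^n)$. Length is subadditive under composition and invariant under conjugation by similarities. For $U$ open, $\cP(N,U)$ is the set of products of at most $N$ elementary mappings supported in $U$.

\begin{lem}\label{split}
If $f$ is elementary, then $f$ and $f^{-1}$ are products of $\lceil1/\varepsilon\rceil$ mappings which are $\varepsilon$-elementary and fix every fixed point of $f$.
\end{lem}
\begin{proof}
Put $f_t=\id+t(f-\id)$ for $t\in[0,1]$. Then $f_sf_t^{-1}-\id=(s-t)(f-\id)\circ f_t^{-1}$ is $|s-t|$-Lipschitz.
\end{proof}

A linear mapping with positive determinant has length bounded in terms of its bi-Lipschitz constant. By Kirszbraun's extension theorem, an orientation preserving $C^1$ diffeomorphism therefore has finite length near each point. The time-one map of a smooth vector field with compact support in $U$ lies in some $\cP(N,U)$.

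\begin{lem}\label{glue}
Let $g_i$ be homeomorphisms supported in pairwise disjoint open sets $U_i$. Let $g$ be equal to $g_i$ on $U_i$ and to the identity elsewhere. If all $g_i$ are $L$-bi-Lipschitz, so is $g$. If $g_i\in\cP(N,U_i)$ for all $i$, then $g\in\cP(N,\bigcup U_i)$.
\end{lem}
\begin{proof}
Let $x\in U_i$ and $y\in U_j$, $i\ne j$. Cut $[x,y]$ at its first point outside $U_i$ and at its last point outside $U_j$. Both points are fixed by $g$. Adding three estimates, we see that a common Lipschitz bound for the $g_i$, the $g_i^{-1}$ or the $g_i-\id$ passes to $g$, $g^{-1}$ or $g-\id$. For the last claim apply this to each factor.
\end{proof}

\begin{lem}\label{cut}
If $\ell(h,B(x,r))\le N$, then $h-h(x)+x$ coincides on $B(x,r)$ with an element of $\cP(4N,B(x,\Lambda r))$ whose factors fix $x$. Here $\Lambda=2^{4N+1}$.
\end{lem}
\begin{proof}
Split each factor into four $\frac18$-elementary ones. Compose these on both sides with translations so that each fixes $x$. Now replace each factor $\id+v$ by $\id+\chi v$, where $\chi$ equals $1$ on $B(x,\Lambda r/2)$, vanishes outside $B(x,\Lambda r)$, and is linear in the radius in between. Then $\Lip(\chi v)\le3/8$, and the product is unchanged on $B(x,r)$.
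\end{proof}

\begin{lem}\label{compare}
Let $D=(D_1,D_2):\Omega\to\RR^n\times\RR^n$ be $\frac1{4L}$-Lipschitz, $L\ge1$. Suppose that
\begin{equation}\label{rel}
h(z+D_1(z))=k(z)+D_2(z)\qquad\text{for }z\in\Omega.
\end{equation}
If $h$ is $L$-bi-Lipschitz, then $k$ is $2L$-bi-Lipschitz. If $k$ is $2L$-bi-Lipschitz, then $h\circ\Phi=\Psi\circ k$ on $\Omega$, where $\Phi,\Psi$ are elementary and $\Phi$ extends $\id+D_1$.
\end{lem}
\begin{proof}
The first claim is the triangle inequality. For the second, extend $D_1$ and $D_2\circ k^{-1}$ by Kirszbraun's theorem and add the identity.
\end{proof}

\subsection{Tame mappings}
We fix a polynomially bounded o-minimal structure on the real field, for instance the semialgebraic or the globally subanalytic sets. {\bf Definable} refers to this structure. A mapping between open subsets of $\RR^n$ or $S^n$ is {\bf tame} if it is definable near each point.

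We use uniform finiteness, definable choice and the monotonicity theorem, all with parameters \cite{vdD}. We also use the following consequence of the entropy bounds in \cite{YC}.
\begin{itemize}
\item[(P)] For a definable family of subsets of $S^{n-1}$ of dimension less than $n-1$, there is $\gamma>0$ such that each member misses some spherical cap of radius $\gamma$.
\end{itemize}

A quantity attached to a member of a family is {\bf bounded} if it has a bound depending only on the family and on constants already fixed.

\subsection{Lipschitz stratifications}
Let $X^0\subset\dots\subset X^n=X$ be compact sets such that $X^0$ is finite and each {\bf stratum} $X^j\setminus X^{j-1}$ is empty or a $C^1$ manifold of dimension $j$. Let $T_q$ be the tangent space at $q$ of the stratum through $q$, with $T_q=0$ on $X^0$. A {\bf stratified field} is a Lipschitz vector field $\xi$ on $X$ with $\xi(q)\in T_q$ for all $q$. Its flow preserves each $X^j$, by induction on $j$ and uniqueness of trajectories.

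\begin{thm}[\cite{Mo}, \cite{Pa}, \cite{NV}, \cite{HY}]\label{strat}
Let a definable family of compact sets $X$ of dimension $n$ be given. There are a constant $C_0$ and filtrations as above, forming a definable family, with the following property. For $j\ge1$, $q\in X^j\setminus X^{j-1}$ and $v\in T_q$, there is a stratified field $\xi$ with $\xi(q)=v$ and
$$\Lip\xi\le C_0|v|/\min\{1,\dist(q,X^{j-1})\}.$$
\end{thm}

Stratifications satisfying Mostowski's inequalities with constants independent of the parameter are constructed in \cite{HY}, see also \cite{NV}. These inequalities allow one to extend stratified fields from skeleton to skeleton, with a loss depending only on their constants \cite{Mo}, \cite[\S1]{Pa}. Theorem \ref{strat} is this extension, applied to the field which is $0$ on $X^{j-1}$ and $v$ at $q$.

\section{Results and Examples}\label{S:Res}

We begin with the two global statements.

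\begin{thm}\label{sphere}
Let $h$ be a tame bi-Lipschitz homeomorphism of $S^n$. There is $C$ such that, for every $\varepsilon\in(0,1)$, $h$ is a composition of at most $C/\varepsilon$ homeomorphisms which are $(1+\varepsilon)$-bi-Lipschitz.
\end{thm}

\begin{thm}\label{global}
Let $\cH$ be a definable family of $L$-bi-Lipschitz homeomorphisms of $\RR^n$. There is $C$ such that, for every $\varepsilon\in(0,1/2]$, each orientation preserving $h\in\cH$ can be written as
$$h=(\id+v_N)\circ\dots\circ(\id+v_1),\qquad \Lip v_i\le\varepsilon,\quad N\le C/\varepsilon.$$
\end{thm}

An orientation reversing $h$ needs one reflection in addition. For semialgebraic mappings, $C$ depends only on $n$, $L$ and the number and degrees of the polynomials which describe the graph.

Both theorems follow from the next two. The second of these does not involve tameness.

\begin{thm}\label{local}
Let $\cH$ be a definable family of $L$-bi-Lipschitz embeddings of the closed unit ball of $\RR^n$ into $\RR^n$. There are $\delta>0$ and $N$ such that $\ell(h,B(0,\delta))\le N$ for every orientation preserving $h\in\cH$.
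\end{thm}

The translates and rescalings of the members of $\cH$ again form a definable family. So the same kind of bound holds at every point and scale.

\begin{thm}\label{locality}
Let $W\subset\RR^n$ be open and diffeomorphic to $\RR^n$, and let $K\subset W$ be compact. Let $u$ be an $L$-bi-Lipschitz homeomorphism of $\RR^n$ supported in $K$, with $\ell(u,B(x,\delta))\le N$ for all $x$. Then $u\in\cP(N',W)$, where $N'$ depends only on $K,W,L,\delta,N$.
\end{thm}

Theorem \ref{global} also gives a converse to the splitting used in \cite{FKP}.

\begin{cor}
An orientation preserving definable bi-Lipschitz homeomorphism of $\RR^n$ is a finite product of bi-Lipschitz mappings, each of which changes only one coordinate. It is also the time-one map of a time-dependent Lipschitz vector field.
\end{cor}
\begin{proof}
It suffices to treat an elementary $f$. The mappings $\phi_j=(f_1,\dots,f_j,x_{j+1},\dots,x_n)$ are elementary, and $\phi_j\phi_{j-1}^{-1}$ changes only the $j$-th coordinate. The path in Lemma \ref{split} has a $1$-Lipschitz velocity field.
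\end{proof}

\begin{exam}
Let $g$ be a compactly supported piecewise linear homeomorphism of $\RR^2$ which equals $-\id$ near $0$. Near the origin of $\RR\times\RR^2$ put
$$h(t,y)=(t,t^2g(y/t^2))\ \text{ for }t>0,\qquad h(t,y)=(t,y)\ \text{ for }t\le0.$$
This germ is semialgebraic and bi-Lipschitz, and its rescalings converge to the identity. Yet the unit matrix and $\mathrm{diag}(1,-1,-1)$ occur as Jacobi matrices arbitrarily near $0$, and their mean is singular. So one cannot prove Theorem \ref{local} by dividing by the tangent mapping.
\end{exam}

\begin{exam}\label{spiral}
An elementary mapping of the plane turns each chord by at most $\pi/6$. Hence a continuous argument of $(h(z)-h(0))/z$ oscillates by at most $\ell(h)\pi/3$. Repeat one semialgebraic bi-Lipschitz full twist in $m$ disjoint similar annuli about $0$. The bi-Lipschitz constant of the result does not depend on $m$, but its length is at least $6m$. So $C$ in Theorem \ref{global} cannot depend on $n$ and $L$ alone. Likewise the logarithmic spiral has infinite length, so that theorem fails without tameness.
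\end{exam}

\section{O-minimal key lemmas}\label{S:Key}

In this section $n\ge2$ and $\cH$ is as in Theorem \ref{local}. We consider only its orientation preserving members. We stratify the graphs $X$ by Theorem \ref{strat}, and write $\hat x=(x,h(x))$. Constants denoted by $C$ do not depend on the parameter $\theta\in(0,1/2]$.

\begin{lem}\label{field}
Let $p\in X$ and $0<r\le\min\{1,\dist(p,X^0)\}$. There is $q\in X\setminus X^0$ with $|q-p|\le\theta r$ such that, for each $v\in T_q$, some stratified field $\xi$ satisfies
$$\Lip\xi\le C\theta^{-n}|v|/r,\qquad |\xi-v|\le C\theta|v|\ \text{ on }X\cap B(p,\theta^{n+1}r).$$
\end{lem}
\begin{proof}
Put $d_j=\min\{r,\dist(p,X^j)\}$, so that $d_0=r$ and $d_n=0$. Take the least $j\ge1$ with $d_j\le\theta d_{j-1}$. Then $d_{j-1}\ge\theta^{n-1}r$. Let $q$ be a point of $X^j$ nearest to $p$. It satisfies $\dist(q,X^{j-1})\ge d_{j-1}/2$. Theorem \ref{strat} gives $\xi$ with $\xi(q)=v$ and $\Lip\xi\le2C_0|v|/d_{j-1}$. Every point of $B(p,\theta^{n+1}r)$ is within $2\theta d_{j-1}$ of $q$.
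\end{proof}

For the rest of this section we assume that $h(0)=0$. A radius $r\in(0,1)$ is {\bf bad} if $\dist(q,T_q)>\theta|q|$ for some $q=\hat x$ with $|x|=r$. In particular, a radius is bad if a point of $X^0$ lies over $S_r$.

\begin{lem}\label{key}
For fixed $\theta$, the bad radii form a union of boundedly many points and intervals $(a,b)$ with $b/a$ bounded.
\end{lem}
\begin{proof}
Choose definably a point $q(r)$ showing that $r$ is bad, and put $p(r)=q(r)/r$. Cut the set of bad radii into boundedly many points and open intervals. We can arrange that on each interval $q$ is $C^1$, stays in one stratum, and the coordinates of $p$ are monotone. Since $q'=p+rp'$ is tangent to the stratum,
$$\theta r\le\theta|q|<\dist(q,T_q)\le|q-rq'|=r^2|p'|.$$
As $|p|\le L+1$, we get $\theta\log(b/a)\le\int_a^b|p'|\,dr\le C$ on each interval.
\end{proof}

For $0<r<1$ define the {\bf cone} $c_r(x)=\frac{|x|}r\,h\bigl(\frac{rx}{|x|}\bigr)$, with $c_r(0)=0$. Let $h_r^+$ be equal to $h$ outside $S_r$ and to $c_r$ inside. Let $h_r^-$ be equal to $h$ inside and to $c_r$ outside.

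\begin{lem}\label{cone}
If $\theta$ is small enough, there is $t\in(0,1/2)$ with the following property. Suppose that $[r/2,2r]\subset(0,1)$ contains no bad radius. Then $c_r$ is a $2L$-bi-Lipschitz homeomorphism of $\RR^n$. Moreover, on the shell $\bigl||x|-r\bigr|<tr$, each of $h_r^\pm$ has the form $\Psi c_r\Phi^{-1}$ with $\Phi,\Psi$ elementary.
\end{lem}
\begin{proof}
For $y\in S_r$ apply Lemma \ref{field} at $\hat y$, with $r/2$ in place of $r$. Let $v$ be the orthogonal projection of $q$ to $T_q$. As $q$ does not lie over a bad radius, $|v-q|\le\theta|q|$. So the resulting field satisfies $|\xi(p)-p|\le C\theta r$ on $X\cap B(\hat y,\theta^{n+1}r/2)$.

Patch these fields by a partition of unity at the scale $\theta^{n+1}r$. We obtain a stratified field $\xi$ with $\Lip\xi\le C_\theta$. It satisfies $|\xi(p)-p|\le C\theta r$ over a shell about $S_r$ of thickness $r/C_\theta$.

Let $F(s,y)\in X$ be the trajectory of $\xi$ starting at $\hat y$, $y\in S_r$. Put $D=F(s,y)-e^s\hat y$. Take $s_0=s_0(\theta)$ small. For $|s|<s_0$, Gronwall's inequality gives
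$$|\partial_sD|\le C\theta r,\qquad |D(s,y)-D(s,y')|\le\theta|y-y'|.$$
So $D$ is $C\theta$-Lipschitz as a function of $z=e^sy$ on the corresponding shell $\Omega$, and it vanishes on $S_r$. The relation $F\in X$ is precisely \eqref{rel} with $k=c_r$. For small $\theta$, Lemma \ref{compare} shows that $c_r$ is $2L$-bi-Lipschitz on $\Omega$.

By homogeneity, $c_r$ is locally $2L$-bi-Lipschitz on $\RR^n\setminus0$. It is also proper there, as $|c_r(x)|/|x|\in[1/L,L]$. Hence it is a covering of $\RR^n\setminus0$. Its degree is that of $h|_{S_r}$ about $0$, namely one. So $c_r$ is a homeomorphism, and the local bounds are global.

Finally, let $D^\pm$ be equal to $D$ on the side of $S_r$ where $h_r^\pm=h$, and to $0$ on the other side. It is $C\theta$-Lipschitz. Since $|D(z)|\le C\theta\dist(z,S_r)$, the points $z$ and $z+D_1(z)$ lie on the same side of $S_r$. So \eqref{rel} holds for $h_r^\pm$, $c_r$ and $D^\pm$. Apply Lemma \ref{compare} once more. As $\Phi$ fixes $S_r$, the set $\Phi(\Omega)$ contains a shell of the required kind.
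\end{proof}

The last lemma makes $h$ trivial in some directions.

\begin{lem}\label{sector}
There are $\gamma>0$ and a definable family $\cH'$ of uniformly bi-Lipschitz embeddings fixing $0$ with the following property. For each $h$, the interval $(0,1)$ is cut by boundedly many points into intervals $(a,b)$ of two kinds. Either $b/a$ is bounded, or there are a cap $\Gamma\subset S^{n-1}$ of radius $\gamma$ and a mapping $w$ of bounded length such that $h'=w^{-1}h$ lies in $\cH'$ and
$$h'(r\omega)=r\omega\qquad\text{for }a<r<b,\ \omega\in\Gamma.$$
\end{lem}
\begin{proof}
Fix a small $\eta=\eta(n,L)$. Cut the set of $L$-bi-Lipschitz matrices into finitely many semialgebraic pieces of diameter at most $\eta$. There is a closed definable set $Y$ of dimension less than $n$, outside which $h$ is $C^1$ and $dh$ stays locally in one piece. For all but boundedly many $r$ we have $\dim(Y\cap S_r)<n-1$.

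By (P) there is a fixed finite list of caps $\Gamma$, of one radius $\gamma$, such that for each of these $r$ some $r\Gamma$ misses $Y$. By uniform finiteness, $(0,1)$ splits into boundedly many intervals $(a,b)$, on each of which a single cap works.

On the connected set $\Sigma=\{r\omega:a<r<b,\ \omega\in\Gamma\}$ we have $|dh-A|\le\eta$ for one matrix $A$ with $\det A>0$. Joining points of $\Sigma$ by an arc and a radial segment, we see that $h-A$ is $C\eta$-Lipschitz on $\Sigma$, with $C$ absolute. Let $\Sigma'=\Sigma\cap\{|x|>a/\eta\}$. On $\Sigma'$ we have
$$|h(x)-Ax|\le2La+\eta|x|\le(2L+1)\eta|x|.$$
So $h-A$ is $CL\eta$-Lipschitz on $\Sigma'\cup\{0\}$.

Extend each coordinate of $h-A$ from this set by McShane's infimum formula, which is definable. Add $A$ and call the result $w$. For small $\eta$, $wA^{-1}$ is elementary. The mappings $w^{-1}h$ form a definable family, and are the identity on $\Sigma'\cup\{0\}$. The remaining radii lie between $a$ and $a/\eta$.
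\end{proof}

\section{Proof of Theorem \ref{locality}.}\label{S:Loc}

Conjugation by a bi-Lipschitz mapping does not preserve elementary mappings. The next lemma is the substitute.

\begin{lem}\label{conj}
Let $h:U\to\RR^n$ be an $L$-bi-Lipschitz embedding of an open set, and let $d(x)$ be either $1$ or $|x|$. Let $T$ be the time-one map of a smooth vector field with compact support $K\subset U$, which vanishes where $d$ does. Suppose that
$$B(x,\delta d(x))\subset U,\qquad\ell\bigl(h,B(x,\delta d(x))\bigr)\le N$$
for all $x\in K$ with $d(x)>0$. Then $hTh^{-1}$, extended by the identity, lies in $\cP(N',V)$, where $V$ is the $1$-neighbourhood of $h(K)$. The number $N'$ depends only on $L,\delta,N$ and the field.
\end{lem}
\begin{proof}
Let $\Lambda$ be as in Lemma \ref{cut}. Choose $\rho\le\delta$ so that $L\Lambda\rho<1/2$ and $\Lambda\rho\max_Kd<1$.

Take a Whitney cover of $K\cap\{d>0\}$ by the halves of balls $B_i=B(x_i,\rho d(x_i))$, $x_i\in K$. Divide the balls into a bounded number $m$ of classes, so that in each class the concentric balls $L\Lambda B_i$ are disjoint. Choose smooth functions $\chi_1,\dots,\chi_m$ on $\{d>0\}$, with values in $[0,1]$ and $|\nabla\chi_c|\le C/d$. We require that their sum be $1$ on $K\cap\{d>0\}$, and that $\chi_c$ vanish outside the balls of class $c$.

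Write $T=S^M$, where $S=\id+v$ is the time-$1/M$ map. Then $\Lip v\le C/M$ and $|v|\le Cd/M$. Hence
$$S_c=\id+(\chi_1+\dots+\chi_c)v$$
is $C/M$-elementary, with $S_0=\id$ and $S_m=S$. For a large bounded $M$, the mapping $G=S_{c-1}^{-1}S_c$ is elementary and supported in the balls of class $c$. It suffices to treat $hGh^{-1}$.

The mapping $G$ is glued from elementary mappings $g_i$ supported in the $B_i$. By Lemma \ref{cut}, $h=\tau_ik_i$ on $B_i$, where $\tau_i$ is the translation by $h(x_i)-x_i$ and $k_i\in\cP(4N,\Lambda B_i)$. Since $g_i$ is supported in $B_i$,
$$hg_ih^{-1}=\tau_i\,k_ig_ik_i^{-1}\,\tau_i^{-1}\in\cP\bigl(12N+1,\,B(h(x_i),\Lambda\rho d(x_i))\bigr).$$
These balls lie in $V$ and are disjoint within a class. Lemma \ref{glue} completes the proof.
\end{proof}

\begin{lem}\label{ball}
Let $h$ be an $L$-bi-Lipschitz embedding of $B(0,3)$, and let $0<\delta<1$. If $\ell(h,B(x,\delta))\le N$ for $|x|\le2$, then $\ell(h,B(0,1))$ is bounded in terms of $n,L,\delta,N$.
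\end{lem}
\begin{proof}
Let $T$ be the time-one map of a field supported in $B(0,2)$, with $T(x)=\delta x$ on $B(0,1)$. On $B(0,1)$ we have $h=(hT^{-1}h^{-1})\circ h\circ T$, and the middle factor is used only on $B(0,\delta)$. Apply Lemma \ref{conj} with $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locality}]
Choose a ball $B_0$ with $30B_0\subset W$. Some time-one map $R$ of a field with compact support in $W$ sends $K$ into $B_0$. We may replace $u$ by $RuR^{-1}$, at the cost of changing $L,\delta,N$ by bounded amounts. After a similarity, $B_0=B(e/2,1/8)$ with $|e|=1$, and $B(0,3)\subset W$.

Let $H(x)=4^{-k}u(4^kx)$ on the balls $4^{-k}B_0$, $k\ge0$, and $H(x)=x$ elsewhere. By Lemma \ref{glue}, $H$ is $L$-bi-Lipschitz. For a small fixed $\delta'$ and $x\ne0$, the ball $B(x,\delta'|x|)$ meets at most one of the balls $4^{-k}B_0$. It follows that $\ell(H,B(x,\delta'|x|))\le N$.

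Let $T$ be the time-one map of a radial field supported in $B(0,2)$, with $T(x)=x/4$ on $B(0,1)$. Then $H=u\circ THT^{-1}$, that is,
$$u=(HTH^{-1})\circ T^{-1}.$$
Lemma \ref{conj} with $d(x)=|x|$ gives $HTH^{-1}\in\cP(N',B(0,3))$.
\end{proof}

\section{Proof of Theorems \ref{local}, \ref{global}, \ref{sphere}.}\label{S:Proof}

We prove Theorem \ref{local} by induction on $n$. For $n=1$, extend $h$ to an increasing $L$-bi-Lipschitz function on $\RR$, and put $h_t=(1-t)\id+th$. Then $\Lip(h_sh_t^{-1}-\id)\le L^2|s-t|$, which gives the claim.

From now on $n\ge2$, and Theorem \ref{local} is assumed in dimension $n-1$. Let $Z$ be the projection of $X^0$ to the source. It has a bounded number of points.

\begin{lem}\label{regular}
There are $\delta_0>0$ and $N_0$ such that $\ell(h,B(x,\delta_0r))\le N_0$ whenever $B(x,r)$ lies in the unit ball and misses $Z$.
\end{lem}
\begin{proof}
Apply Lemma \ref{field} at $\hat x$, with any $v=(v_1,v_2)\in T_q$ of norm $r$. Put $t=\theta^{n+2}$. For $|y-x|<tr$ and $|s|<t$, let $F(s,y)$ be the trajectory of $\xi$ starting at $\hat y$. If $\theta$ is small, it stays in $B(\hat x,\theta^{n+1}r)$. So $D=F(s,y)-\hat y-sv$ satisfies
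$$|\partial_sD|\le C\theta r,\qquad|D(s,y)-D(s,y')|\le C\theta|y-y'|.$$
Thus $sv$ is close to a chord of the bi-Lipschitz graph $X$. Hence $|v_1|$ and $|v_2|$ are both comparable with $r$.

Restrict $y$ to the hyperplane through $x$ orthogonal to $v_1$. Then $D$ is a $C\theta$-Lipschitz function of $z=y+sv_1$, and \eqref{rel} holds with
$$k(y+sv_1)=h(y)+sv_2.$$
Fix $\theta$ small. By Lemma \ref{compare}, $k$ is $2L$-bi-Lipschitz and $h\Phi=\Psi k$, where $\Phi(x)=x$. It is therefore enough to bound the length of $k$ on a ball about $x$ of radius comparable with $r$.

After affine changes of bounded length in the source and the target, we have
$$k(y,s)=(g(y),\,s+\mu(y)),\qquad y\in\RR^{n-1}.$$
Here $\mu$ is Lipschitz. The mapping $g$ is orientation preserving, and it is bi-Lipschitz on a smaller ball, since
$$|g(y)-g(y')|=|k(y,-\mu(y))-k(y',-\mu(y'))|$$
when we normalize $\mu(0)=0$. The rescaled mappings $g$ belong to a definable family. So $g$, and hence $g\times\id$, has bounded length on a ball of radius comparable with $r$.

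Finally extend $\mu$ to $\RR^{n-1}$. The shear $(y,s)\mapsto(y,s+\mu(y))$ is the $M$-th power of the shear by $\mu/M$, which is elementary for a bounded $M$.
\end{proof}

\begin{lem}\label{kappa}
Consider a definable family of uniformly bi-Lipschitz homeomorphisms $c$ of $\RR^n$, homogeneous of degree one. Suppose that each is the identity on a cap $\Gamma$ of radius $\gamma$. Then $\ell(c)$ is bounded. Moreover, there are $\Lambda\ge8$, $\gamma'>0$ and $N$ such that, for each $r>0$, $c$ coincides on $\{r/2<|x|<2r\}$ with an element of $\cP(N,U)$, where
$$U=\{\rho\omega:\ r/\sqrt\Lambda<\rho<r\sqrt\Lambda,\ \omega\notin\Gamma'\}$$
and $\Gamma'$ is the closed cap of radius $\gamma'$ concentric with $\Gamma$.
\end{lem}
\begin{proof}
Write $c(\rho\omega)=\rho\lambda(\omega)\varphi(\omega)$ with $\lambda>0$ and $|\varphi|=1$. Stereographic projection from the centre of $\Gamma$ turns $\varphi$ into a bi-Lipschitz homeomorphism of $\RR^{n-1}$ supported in a fixed ball. These homeomorphisms form a definable family. By the inductive hypothesis and Theorem \ref{locality}, each is a product of boundedly many elementary mappings supported in a fixed larger ball.

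Split these factors into $\eta$-elementary ones. They move points by at most $C\eta$. Transport them back to the sphere and extend them homogeneously. The results are $C\eta$-elementary, and they are the identity on the cone over a fixed cap $\Gamma'\subset\Gamma$. The same is true of $x\mapsto\lambda(x/|x|)^{1/M}x$ for a large bounded $M$.

Thus $c$ is a product of a bounded number $N$ of homogeneous $C\eta$-elementary mappings $\id+v$, with $v=0$ on the cone over $\Gamma'$. Replace each by $\id+\chi(|x|/r)v$. Here $\chi=1$ on $[2^{-N-1},2^{N+1}]$, $\chi=0$ outside $(2^{-N-2},2^{N+2})$, and $|t\chi'(t)|\le2$. For small $\eta$ the new factors are elementary. Their product equals $c$ on the stated annulus.
\end{proof}

The next proposition carries a factorization across an unbounded range of scales.

\begin{prop}\label{cross}
Let $\cH$ be as in Theorem \ref{local}, and fix $\delta\in(0,1/4]$ and $N$. Let $h\in\cH$ preserve the orientation and fix $0$. Suppose that, for some $\rho\in[0,1]$,
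\begin{equation}\label{hyp}
\ell\bigl(h,B(y,\delta\max\{\rho,|y|\})\bigr)\le N
\end{equation}
whenever $|y|\le1/2$ and $\max\{\rho,|y|\}>0$. Then $\ell(h,B(0,1/8))$ is bounded, independently of $\rho$.
\end{prop}
\begin{proof}
Say that $r\le1/8$ is {\bf reached} if we have a bound for $\ell(h,B(0,r))$. If $r$ is reached, then so is every $r'\le1/8$ with $r'/r$ bounded. This follows from \eqref{hyp} and Lemma \ref{ball}. If $\rho>0$, then $\min\{\delta\rho,1/8\}$ is reached, by \eqref{hyp} at $y=0$.

Apply Lemma \ref{sector}. Then stratify the family $\cH'$, fix $\theta$ for it as in Lemma \ref{cone}, and apply Lemma \ref{key}. This cuts $(\delta\rho,1/8)$ into boundedly many intervals $(a,b)$. For each of them, either $b/a$ is bounded, or there is $h'=w^{-1}h\in\cH'$ such that
\begin{itemize}
\item[(i)] $h'(r\omega)=r\omega$ for $a<r<b$ and $\omega\in\Gamma$;
\item[(ii)] no radius in $(a,b)$ is bad for $h'$.
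\end{itemize}
It remains to show, in the second case, that $b$ is reached if $a$ is reached or $a=0$. Since $w$ has bounded length, we may write $h$ for $h'$.

By (i), (ii) and Lemma \ref{cone}, Lemma \ref{kappa} applies to the cones $c_r$ with $2a<r<b/2$. Let $\Lambda$ and $\Gamma'$ be given by it. Put $r_j=b\Lambda^{-j}$, and let $J$ be the largest $j$ with $r_j>2a$. Thus $J=\infty$ if $a=0$. We may assume that $J\ge1$, since otherwise $b/a$ is bounded.

For $1\le j\le J$, Lemma \ref{kappa} gives a mapping equal to $c_{r_j}$ on $\{r_j/2<|x|<2r_j\}$. The corresponding sets $U$ are disjoint. By Lemma \ref{glue} these mappings glue to one mapping $\kappa$ of bounded length. Put
$$u=\kappa^{-1}\circ h\qquad\text{on }\overline{B}(0,r_1).$$
Then $u$ is the identity on every sphere $S_{r_j}$. So it preserves the balls bounded by these spheres, and the closed annuli $A_j$ between $S_{r_{j+1}}$ and $S_{r_j}$. It is also the identity on the part of $A_j$ which lies in the cone over $\Gamma'$.

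For $1\le j<J$, let $u_j$ be equal to $u$ on $A_j$ and to the identity elsewhere. We claim that $u_j$ has bounded length on all balls of radius $\delta'r_j$, for a fixed $\delta'>0$. For balls inside $A_j$ this follows from \eqref{hyp}, and for balls outside $A_j$ it is trivial. Near the two boundary spheres, $u_j$ equals $\kappa^{-1}h^-_{r_j}$ and $\kappa^{-1}h^+_{r_{j+1}}$ respectively. These have bounded length there by Lemmas \ref{cone} and \ref{kappa}. The claim follows.

Let $W_j$ be the annulus $\{r_{j+1}/2<|x|<2r_j\}$ with the ray through the centre of $\Gamma'$ removed. It is diffeomorphic to $\RR^n$, and $u_j$ is supported in a compact subset of it. Up to similarity, this pair of sets depends neither on $j$ nor on $h$. Theorem \ref{locality} gives $u_j\in\cP(N',W_j)$ with $N'$ bounded. The sets $W_j$ with $j$ even are disjoint, and so are those with $j$ odd. By Lemma \ref{glue}, the mapping $u'$ glued from all these $u_j$ has length at most $2N'$.

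If $J=\infty$, then $h=\kappa u'$ on $B(0,r_1)$. If $J<\infty$, let $u''$ be equal to $u$ on $B(0,r_J)$ and to the identity elsewhere. Since $r_J\le2\Lambda a$, the radius $2r_J$ is reached. Together with Lemma \ref{cone} at $S_{r_J}$, this shows that $u''$ has bounded length on all balls of radius $\delta'r_J$. So $\ell(u'')$ is bounded, by Theorem \ref{locality}, and $h=\kappa u'u''$ on $B(0,r_1)$. In both cases $r_1$ is reached, and hence so is $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We show by induction on $k$ that there are $\delta_k\in(0,1]$ and $N_k$ with the following property. If $B(x,r)$ lies in the unit ball and contains at most $k$ points of $Z$, then $\ell(h,B(x,\delta_kr))\le N_k$. As $Z$ has a bounded number of points, this proves the theorem. The case $k=0$ is Lemma \ref{regular}.

Let $k\ge1$. If $B(x,r/100)$ contains fewer than $k$ points of $Z$, we use the case $k-1$. Otherwise all $k$ points lie in this smaller ball. Let $z$ be one of them, and let $\rho\ge0$ be the diameter of the set which they form.

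Suppose that $|y-z|\le r/4$ and that $s=\max\{\rho,|y-z|\}$ is positive. The ball $B(y,s/4)$ lies in $B(x,r)$ and misses at least one of the $k$ points. Therefore
$$\ell(h,B(y,\delta_{k-1}s/4))\le N_{k-1}.$$
This is \eqref{hyp} for the restriction of $h$ to $\overline B(z,r/2)$, after translation and rescaling. Proposition \ref{cross} bounds the length of $h$ on $B(z,r/16)$, and this ball contains $B(x,r/20)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Lemma \ref{split} it suffices to bound $\ell(h)$. Translations are elementary, so we may assume that $h(0)=0$. Let $\iota(x)=x/|x|^2$. The identity $|\iota x-\iota y|=|x-y|/(|x||y|)$ shows that $\iota h\iota$ is $L^3$-bi-Lipschitz. By Theorem \ref{local} and Lemmas \ref{cut} and \ref{split}, it coincides on a fixed ball $B(0,\delta)$ with a product $k$ of boundedly many $\eta$-elementary mappings $f$ fixing $0$.

Since $|f(x)-x|\le\eta|x|$, the chain rule shows that $\iota f\iota$ is $C\eta$-elementary. So $\iota k\iota$ has bounded length, for a small fixed $\eta$. The mapping $u=(\iota k\iota)^{-1}h$ is supported in $\overline B(0,1/\delta)$. By Theorem \ref{local} it has bounded length on all balls of some fixed radius. Apply Theorem \ref{locality}.
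\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
After composing with an isometry, we may assume that $h$ preserves the orientation and fixes a point $p$. Take a stereographic chart centred at $p$. By Theorem \ref{local} and Lemma \ref{cut}, $h$ coincides near $p$ with a mapping $k$ which, in this chart, is a product of compactly supported elementary mappings.

Now project stereographically from $p$. In this second chart, $k^{-1}h$ has compact support. It has finite length near each point, by Theorem \ref{local} and the smoothness of the change of charts. By compactness and Theorem \ref{locality}, it too is a product of compactly supported elementary mappings.

An $\varepsilon$-elementary mapping supported in a fixed ball of a chart moves points by at most $C\varepsilon$. Hence it is $(1+C\varepsilon)$-bi-Lipschitz on the sphere. Lemma \ref{split} finishes the proof.
\end{proof}

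\section{Remark on the hypotheses.}\label{S:Rem}

In the proof of Theorem \ref{sphere}, tameness served only to give finite length near each point. So the theorem holds for all homeomorphisms which are locally compositions of tame bi-Lipschitz mappings and $C^1$ diffeomorphisms. In this form it contains the factorization of $C^1$ diffeomorphisms in \cite{FM}.

Polynomial boundedness was used only through Theorem \ref{strat}, which fails in general o-minimal structures. We do not know whether Theorem \ref{local} holds in all of them. The factors which we construct need not be tame, because of the infinite repetition in Section \ref{S:Loc}. In particular, we do not claim that a piecewise linear homeomorphism has piecewise linear factors. Finally, Example \ref{spiral} shows that elementary mappings alone cannot factor all bi-Lipschitz homeomorphisms of the plane.

\end{document}
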